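\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\title{\bf Covering a cubic graph with a 5-circuit\\ by 6 or 12 perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fulkerson Conjecture asks for six perfect matchings covering each edge of a bridgeless cubic graph exactly twice. We prove it for every cubic graph that has a 2-factor with two circuits and a circuit of length at most 5 meeting both of them. In particular it holds for all permutation graphs of girth at most 5, a class which contains every known permutation snark. We deduce that a cubic graph has twelve perfect matchings covering each edge exactly four times whenever deleting the vertices of some 5-circuit leaves a 3-edge-colorable graph. This applies to all hypohamiltonian cubic graphs and all critical snarks of girth 5.
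\end{abstract}

\textbf{MSC 2020:} 05C70, 05C15

\textbf{Keywords:} Fulkerson Conjecture; perfect matching; permutation snark; hypohamiltonian graph

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. A \emph{circuit} is a connected 2-regular graph, and an \emph{$\ell$-circuit} is a circuit with $\ell$ edges. A \emph{$2$-factor} is a spanning 2-regular subgraph. A \emph{$k$-fold cover} of a cubic graph is a list of $3k$ perfect matchings, not necessarily distinct, in which every edge occurs exactly $k$ times. Thus a 1-fold cover is a 3-edge-coloring. A 2-fold cover is called a \emph{Fulkerson cover}.

By Edmonds' description of the perfect matching polytope from 1965 \cite{Edmonds}, every bridgeless cubic graph has a $k$-fold cover for some $k$ depending on the graph (see also \cite{Seymour}). No value of $k$ is known to work for all these graphs. The following conjecture \cite{Fulkerson} asserts that $k=2$ does.

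\begin{conj}[Fulkerson Conjecture]\label{BF}
Every bridgeless cubic graph has a Fulkerson cover.
\end{conj}

Taking each class of a 3-edge-coloring twice gives a Fulkerson cover. So the conjecture concerns \emph{snarks}, by which we mean bridgeless cubic graphs with no 3-edge-coloring. It is known for several explicit families, including the flower snarks and the Goldberg snarks \cite{Hao}. M\'a\v{c}ajov\'a and Mazzuoccolo \cite{MM} proved that a smallest counterexample is cyclically 5-edge-connected. Its small cuts are studied further in \cite{MMT}.

Two structurally defined cases have received particular attention. The first is that of \emph{permutation graphs}, the cubic graphs having a 2-factor formed by two chordless circuits. Infinitely many of them are snarks, even cyclically 5-edge-connected ones \cite{HH}. The result closest to ours is due to Liu, Hao, Zhang and Zhang \cite{Liu}. They proved Conjecture \ref{BF} for permutation graphs containing a circuit of length at most 12 whose edges lie alternately in and out of the defining 2-factor.

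The second case, proposed by H\"aggkvist \cite{Haggkvist}, is that of \emph{hypohamiltonian} cubic graphs, the non-hamiltonian cubic graphs $G$ for which every $G-v$ is hamiltonian. Chen and Fan \cite{Chen} treated some known families of such graphs. Hypohamiltonian snarks belong to the larger class of \emph{critical} snarks, which become 3-edge-colorable when any two adjacent vertices are deleted.

In this paper we prove Conjecture \ref{BF} for every cubic graph that has a 2-factor with two circuits and a circuit of length at most 5 meeting both (Theorem \ref{main}). The two circuits may have chords, and nothing is assumed about alternating circuits. This settles the conjecture for permutation graphs of girth at most 5. We do not settle it for permutation snarks of girth at least 6. To our knowledge no such snark has been found; Goedgebeur, Renders and Van Overberghe \cite{GRV} give a computational lower bound on the order of one.

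We also prove that a cubic graph $G$ has a 4-fold cover if $G-V(D)$ is 3-edge-colorable for some 5-circuit $D$ (Theorem \ref{four}). So hypohamiltonian cubic graphs and critical snarks of girth 5 satisfy Conjecture \ref{BF} up to a factor of two. H\"aggkvist's problem itself remains open, although Corollary \ref{ham} solves it under an extra condition on one hamiltonian circuit.

\section{A technical lemma}

We first fix some notation. Let $G$ be a cubic graph and let $D=v_0v_1v_2v_3v_4v_0$ be a 5-circuit of $G$, with indices in $\mathbb{Z}_5$. By $v_iv_{i+1}$ we always mean the edge of $D$. Put $H=G-E(D)$. In $H$ the vertices of $D$ have degree 1 and all other vertices have degree 3. Symmetric difference is denoted by $\triangle$.

A \emph{$D$-matching} is a matching of $H$ covering every vertex outside $D$. Its \emph{trace} is the set of indices $i$ such that it covers $v_i$. Since $|V(G)|-5$ is odd, every trace has odd size. We write traces as strings and use a bar for the complement in $\mathbb{Z}_5$. For example, $013=\overline{24}=\{0,1,3\}$.

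A trace is \emph{good} if it consists of one element, of three cyclically consecutive elements, or of all five elements. A $D$-matching with a good trace extends to a perfect matching of $G$ by adding edges of $D$. Moreover, the following holds.

\begin{itemize}
\item[(A)] If $3k$ $D$-matchings with good traces cover each edge of $H$ exactly $k$ times, then their extensions form a $k$-fold cover of $G$.
\end{itemize}

Indeed, let $x_i$ be the number of extensions containing $v_iv_{i+1}$. Counting at $v_i$ gives $x_{i-1}+x_i=2k$. As $D$ has odd length, every $x_i$ equals $k$.

The classes of a 3-edge-coloring of $H$ are $D$-matchings whose traces partition $\mathbb{Z}_5$. These traces therefore have sizes 1, 1 and 3. If the two singletons are consecutive, then all three traces are good. So (A), with $k=1$, gives the following.

\begin{itemize}
\item[(B)] If $G$ is not 3-edge-colorable, then in every 3-edge-coloring of $H$ the two traces of size 1 are $\{i\}$ and $\{i+2\}$ for some $i\in\mathbb{Z}_5$.
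\end{itemize}

The next lemma is proved by counting double covers of $H$ modulo 2. Two of its ingredients are known. Claim 1 belongs to K\'aszonyi's analysis of 5-circuits in snarks (see Bradley \cite{Bradley}). Claim 2 is a mod 2 form of the path exchange behind Kuo's graphical condensation \cite{Kuo}. Such exchanges were applied to Fulkerson covers in \cite{MM}.

\begin{Lemma}\label{key}
Let $G$ be a cubic graph which is not $3$-edge-colorable. Let $F$ be a $2$-factor of $G$ with exactly two circuits, and let $D$ be a $5$-circuit having a vertex on each of them. Then $G$ has a Fulkerson cover containing the perfect matching $E(G)\setminus E(F)$.
\end{Lemma}

\begin{proof}
The circuit $D$ contains at least two edges joining the two circuits of $F$. Its edges outside $F$ form a matching, so there are exactly two such edges. Label $D$ so that they are $v_1v_2$ and $v_3v_4$. Then one circuit of $F$ contains $v_2v_3$ and the other contains the path $v_4v_0v_1$. The set
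\[
M=E(H)\setminus E(F)
\]
is a $D$-matching with trace $0$, and its extension is $E(G)\setminus E(F)$.

Let $N$ be a $D$-matching which is disjoint from $M$ and has a trace $j$ of size 1. Then $R=E(H)\setminus(M\cup N)$ is a $D$-matching with trace $\overline{0j}$. Apart from the isolated vertex $v_j$, the graph $H-N$ consists of two paths and possibly some circuits, and their edges alternate between $M$ and $R$. The ends of the two paths are the four vertices $v_i$ with $i\neq j$. Define $m(N)$ by requiring that the path starting at $v_0$ ends at $v_{m(N)}$.

\medskip
\noindent\textbf{Claim 1.} \emph{Among the $D$-matchings disjoint from $M$, none has trace $1$ or $4$, and exactly one has trace $2$. If such a matching $N$ has trace $2$, then $m(N)=4$. If it has trace $3$, then $m(N)=1$.}
\medskip

Let $N$, $j$ and $R$ be as above. Since $M,N,R$ form a 3-edge-coloring of $H$, (B) gives $j\in\{2,3\}$. Exchange $M$ and $R$ on the path starting at $v_0$. The result is a 3-edge-coloring of $H$ whose traces of size 1 are $m(N)$ and $j$. By (B) again, $m(N)=j\pm2$. As $m(N)\neq0$, we get $m(N)=4$ if $j=2$, and $m(N)=1$ if $j=3$.

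Both circuits of $F$ are odd, because $G$ has even order and is not 3-edge-colorable. Hence $H-M$ consists of the isolated vertex $v_0$, a path of even length from $v_2$ to $v_3$, and a path of odd length from $v_1$ to $v_4$. The first path has exactly one matching covering precisely its vertices other than $v_3$. The second has exactly one matching covering precisely its inner vertices. Their union is the only $D$-matching with trace $2$ that is disjoint from $M$. This proves Claim 1.

\medskip
For traces $X_1,\dots,X_5$, let $[X_1,\dots,X_5]$ be the number of ordered tuples $(N_1,\dots,N_5)$ of $D$-matchings such that each $N_r$ has trace $X_r$ and every edge of $H$ occurs exactly twice in the list $M,N_1,\dots,N_5$. This number does not depend on the order of the five traces. All congruences below are modulo 2.

\medskip
\noindent\textbf{Claim 2.} \emph{Suppose that $W=X_1\triangle X_2$ has four elements, and let $i\in W$. Then}
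\[
[X_1,X_2,X_3,X_4,X_5]+\sum_{j\in W\setminus\{i\}}
[X_1\triangle\{i,j\},\,X_2\triangle\{i,j\},\,X_3,X_4,X_5]\equiv0.
\]

Consider the unordered pairs $\{X_1\triangle S,X_2\triangle S\}$, where $S\subseteq W$ has even size. Two sets $S$ give the same pair exactly when they are equal or complementary in $W$. So there are four such pairs, one for each term in the claim. The two traces in each pair are different. Therefore the left-hand side counts the objects $(\{N_1,N_2\},N_3,N_4,N_5)$ that satisfy the covering condition, where the traces of $N_1,N_2$ form one of the four pairs and $N_3,N_4,N_5$ have traces $X_3,X_4,X_5$.

In such an object, the subgraph formed by $N_1\triangle N_2$ has maximum degree at most 2, and its vertices of degree 1 are the $v_j$ with $j\in W$. So its component containing $v_i$ is a path $P$ ending at some $v_j$ with $j\in W\setminus\{i\}$. Replace $\{N_1,N_2\}$ by $\{N_1\triangle E(P),N_2\triangle E(P)\}$. These are again $D$-matchings. The multiplicity of each edge is unchanged, and so is the symmetric difference of the two matchings. Hence this operation is an involution on our objects. It replaces $S$ by $S\triangle\{i,j\}$, which is neither $S$ nor $W\setminus S$, so it has no fixed point. This proves Claim 2.

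\medskip
For distinct $j,k\in\{1,2,3,4\}$, put
\[
t(j,k)=[\,j,\;j,\;k,\;\overline{0j},\;\overline{jk}\,].
\]

\noindent\textbf{Claim 3.} \emph{The number $t(j,k)$ has the same parity as the number of $D$-matchings $N$ with trace $j$ such that $N\cap M=\emptyset$ and $m(N)=k$.}
\medskip

Interchanging the first two entries is an involution on the tuples counted by $t(j,k)$. So it suffices to count its fixed points $(N,N,N_3,N_4,N_5)$. In such a tuple the edges of $N$ already occur twice. Hence $M,N_3,N_4,N_5$ are all disjoint from $N$.

Fix a $D$-matching $N$ with trace $j$ that is disjoint from $M$, and put $R=E(H)\setminus(M\cup N)$. Let $Q$ be the path of $H-N$ from $v_0$ to $v_{m(N)}$, let $Q'$ be the other path, and let $c$ be the number of circuits of $H-N$. On each of these $c+2$ components, a $D$-matching disjoint from $N$ agrees either with $M$ or with $R$. The matchings $N_3,N_4,N_5$ must cover each edge of $M$ once and each edge of $R$ twice. This holds if and only if, on each component, exactly one of them agrees with $M$.

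On the circuits there are $3^c$ choices, and they do not affect the traces. On $Q$, agreeing with $M$ contributes $0$ to the trace, and agreeing with $R$ contributes $m(N)$. On $Q'$, agreeing with $M$ contributes nothing, and agreeing with $R$ contributes the indices of both ends.

The prescribed trace $\overline{jk}$ of $N_5$ contains $0$ and has three elements. So $N_5$ must agree with $M$ on $Q$ and with $R$ on $Q'$. Its trace is then $\mathbb{Z}_5\setminus\{j,m(N)\}$, which forces $m(N)=k$. If $m(N)=k$, then exactly one choice on the two paths gives the prescribed traces: $N_5$ agrees with $M$ on $Q$, and $N_3$ agrees with $M$ on $Q'$. Thus $N$ gives $3^c$ fixed points if $m(N)=k$, and none otherwise. This proves Claim 3.

\medskip
Claims 1 and 3 give
\begin{align*}
t(1,4)&=[1,1,4,234,023]\equiv0, & t(2,4)&=[2,2,4,134,013]\equiv1,\\
t(3,4)&=[3,3,4,124,012]\equiv0, & t(4,2)&=[4,4,2,123,013]\equiv0.
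\end{align*}
Four applications of Claim 2, each to the first two entries, give
\begin{align}
[123,0,234,1,4]+[023,1,234,1,4]+[013,2,234,1,4]+[012,3,234,1,4]&\equiv0,\label{e1}\\
[234,1,013,2,4]+[134,2,013,2,4]+[124,3,013,2,4]+[123,4,013,2,4]&\equiv0,\label{e2}\\
[234,1,012,3,4]+[134,2,012,3,4]+[124,3,012,3,4]+[123,4,012,3,4]&\equiv0,\label{e3}\\
[01234,1,2,3,4]+[134,012,2,3,4]+[124,013,2,3,4]+[123,014,2,3,4]&\equiv0.\label{e4}
\end{align}
Here $W$ is $0123$, $1234$, $1234$ and $0234$, respectively.

Suppose that the lemma fails. By (A) with $k=2$, every bracket whose five traces are good is then zero. Note that the traces $012$, $123$, $234$ and $014$ are good.

In \eqref{e1} the first and last terms are zero, and the second is $t(1,4)$. Hence
\[
[234,013,1,2,4]\equiv0.
\]
This is the first term of \eqref{e2}. The second and last terms of \eqref{e2} are $t(2,4)$ and $t(4,2)$. Hence
\[
[124,013,2,3,4]\equiv1.
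\]
In \eqref{e3} the first and last terms are zero, and the third is $t(3,4)$. Hence
\[
[134,012,2,3,4]\equiv0.
\]
Finally, the first and last terms of \eqref{e4} are zero. So \eqref{e4} reads $0+0+1+0\equiv0$, a contradiction.
\end{proof}

\section{Main results}

We first use Lemma \ref{key} to find Fulkerson covers, and then pass to 4-fold covers of a larger class of graphs.

\begin{thm}\label{main}
Let $G$ be a cubic graph, and let $F$ be a $2$-factor of $G$ with exactly two circuits. If some circuit of length at most $5$ meets both circuits of $F$, then $G$ has a Fulkerson cover.
\end{thm}

\begin{proof}
We may assume that $G$ is not 3-edge-colorable. In particular $G$ is not hamiltonian. Let $D$ be a circuit as in the statement. It contains two disjoint edges joining the circuits of $F$, so it has length 4 or 5. If it had length 4, then it would contain one edge of each circuit of $F$, and $E(F)\triangle E(D)$ would form a hamiltonian circuit. So $D$ has length 5, and Lemma \ref{key} applies.
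\end{proof}

\begin{cor}\label{perm}
Every permutation graph of girth at most $5$ has a Fulkerson cover.
\end{cor}

\begin{proof}
Let $C_1$ and $C_2$ be the two chordless circuits. They have the same length, and every other circuit meets both of them. By Theorem \ref{main}, it remains to consider the case where $C_1$ and $C_2$ have length at most 5. Take two adjacent vertices of $C_1$. Their neighbors on $C_2$ are at distance at most 2 along $C_2$. This gives a circuit of length at most 5 meeting both $C_1$ and $C_2$, and Theorem \ref{main} applies again.
\end{proof}

\begin{cor}\label{ham}
Let $D=v_0v_1v_2v_3v_4v_0$ be a $5$-circuit of a cubic graph $G$. If $G-v_0$ has a hamiltonian circuit avoiding the edge $v_2v_3$, then $G$ has a Fulkerson cover.
\end{cor}

\begin{proof}
Let $C$ be this hamiltonian circuit. Since $v_1$ and $v_4$ have degree 2 in $G-v_0$, we have $E(C)\cap E(D)=\{v_1v_2,v_3v_4\}$. So $E(C)\triangle E(D)$ forms a 2-factor of $G$, each circuit of which contains $v_2v_3$ or $v_4v_0v_1$. If it has one circuit, then $G$ is 3-edge-colorable. Otherwise Theorem \ref{main} applies.
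\end{proof}

In the next corollary, colorings that differ only by a permutation of the colors are regarded as equal.

\begin{cor}\label{odd}
Let $D$ be a $5$-circuit of a cubic graph $G$. If $G-E(D)$ has an odd number of $3$-edge-colorings, then $G$ has a Fulkerson cover.
\end{cor}

\begin{proof}
Assume that $G$ is not 3-edge-colorable, and put $H=G-E(D)$. By (B), we can label $D$ so that an odd number of colorings of $H$ have classes with traces $0$ and $2$. Some $D$-matching $M$ with trace $0$ is a class in an odd number of these colorings. If $H-M$ contained a circuit, then exchanging the other two colors on that circuit would divide those colorings into pairs. So $H-M$ has no circuit.

Let $F$ be the 2-factor complementary to $M\cup\{v_1v_2,v_3v_4\}$. Every circuit of $F$ contains $v_2v_3$ or $v_4v_0v_1$. Since $G$ is not hamiltonian, $F$ has exactly two circuits, and Theorem \ref{main} applies.
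\end{proof}

An additional even circuit in the 2-factor would double the number of matchings in Claim 1, and the parity argument would give nothing. We can remove all such circuits at the cost of doubling the cover. The device of deleting, in turn, each of two matchings that together form even circuits is due to Hao, Niu, Wang, Zhang and Zhang \cite{Hao}. They apply it when both resulting graphs are 3-edge-colorable.

\begin{thm}\label{four}
Let $D$ be a $5$-circuit of a cubic graph $G$. If $G-V(D)$ is $3$-edge-colorable, then $G$ has twelve perfect matchings covering every edge exactly four times.
\end{thm}

\begin{proof}
We may assume that $G$ is not 3-edge-colorable. A 3-edge-coloring of $G-V(D)$ extends greedily to $H=G-E(D)$, since each remaining edge is adjacent to at most two edges of $H$. Label $D$ so that some color class $M$ has trace $0$. Let $F$ be the 2-factor of $G$ complementary to $M\cup\{v_1v_2,v_3v_4\}$.

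Let $K$ be the union of the circuits of $F$ that are disjoint from $D$. They lie in $H-M$, so their edges alternate between the other two colors. Thus $E(K)$ is the disjoint union of two perfect matchings $A_1$ and $A_2$ of $K$. Every other circuit of $F$ contains $v_2v_3$ or $v_4v_0v_1$. If there were only one such circuit, then all circuits of $F$ would be even and $G$ would be 3-edge-colorable. So there are exactly two, say $C_1$ and $C_2$.

Fix $i\in\{1,2\}$. The vertices of degree 2 in $G-A_i$ are those of $K$, and each is incident with one edge of $M$ and one edge of $A_{3-i}$. Each of these vertices lies either on a component of $G-A_i$ that is a circuit, or on a path whose inner vertices are in $K$ and whose ends are in $C_1\cup C_2$. These circuits and paths alternate between $M$ and $A_{3-i}$. Each path begins and ends with an edge of $M$, and its ends are distinct because $M$ is a matching.

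Delete these circuits and replace each of these paths by a single edge. The result is a cubic graph $G_i$ in which $C_1\cup C_2$ is a 2-factor and $D$ is a 5-circuit meeting both $C_1$ and $C_2$. By Theorem \ref{main}, $G_i$ has a Fulkerson cover $P_1,\dots,P_6$.

We turn each $P_r$ into a perfect matching of $G$. Its edges that do not replace a path are kept. On each replaced path, take the edges of $M$ if the corresponding edge of $G_i$ lies in $P_r$, and the edges of $A_{3-i}$ otherwise. On each deleted circuit, take the edges of $M$ if $r\leq2$, and the edges of $A_{3-i}$ otherwise.

The six perfect matchings obtained avoid $A_i$, cover each edge of $A_{3-i}$ four times, and cover every other edge of $G$ twice. The twelve perfect matchings for $i=1$ and $i=2$ therefore cover every edge of $G$ exactly four times.
\end{proof}

\begin{cor}\label{hypo}
Every critical snark of girth $5$ and every hypohamiltonian cubic graph of girth $5$ has a $4$-fold cover.
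\end{cor}

\begin{proof}
Let $D=v_0v_1v_2v_3v_4v_0$ be a 5-circuit of such a graph $G$. If $G$ is a critical snark, then $G-V(D)$ is a subgraph of the 3-edge-colorable graph $G-\{v_0,v_1\}$. If $G$ is hypohamiltonian, let $C$ be a hamiltonian circuit of $G-v_0$. In $G-V(D)$ the edges of $C$ form disjoint paths and the remaining edges form a matching, so this graph is again 3-edge-colorable. In both cases Theorem \ref{four} applies.
\end{proof}

The Petersen graph has exactly six perfect matchings, and for any two of them there is an edge lying in just those two. It follows that they occur equally often in any $k$-fold cover, so $k$ is even. Hence the only possible improvement of the multiplicity 4 in Theorem \ref{four} and Corollary \ref{hypo} is the value 2 predicted by Conjecture \ref{BF}.

\end{document}
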